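\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nb}{\mathcal{N}(\gamma)}

\title{A Short Convergence Proof for a Sketch-Preconditioned\\ Infeasible Interior Point Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interior Point Methods (IPMs) reduce a linear program to a sequence of linear systems. When the constraint matrix is wide, random sketching solves these systems quickly, but only approximately. Chowdhury, London, Avron, and Drineas showed that a long-step infeasible IPM keeps its $O(n^2\log(1/\epsilon))$ iteration bound if each system receives $O(\log n)$ steps of sketch-preconditioned Conjugate Gradient (CG). We prove their theorem in three short lemmas. The only results we quote are the subspace embedding property of the sketch and the minimization property of CG. One estimate controls both the solver error and the search direction, and one convexity argument gives the step size. The proof also shows that each sketch may fail with constant probability.
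\end{abstract}

\section{Introduction}

Linear programming (LP) is a basic problem of optimization, and long-step path-following IPMs are a standard way to solve it. Given $A\in\R^{m\times n}$ of rank $m$, $b\in\R^m$, and $c\in\R^n$, the primal and dual problems are
\begin{align}
&\min\ c^Tx,\quad\text{subject to } Ax=b,\ x\ge0,\\
&\max\ b^Ty,\quad\text{subject to } A^Ty+s=c,\ s\ge0.
\end{align}
We assume that an optimal triplet $(x^*,y^*,s^*)$ exists; it satisfies $(x^*)^Ts^*=0$. An \emph{infeasible} IPM keeps $x$ and $s$ positive while it reduces the duality measure and the residual,
\[
\mu=x^Ts/n,\qquad r=(r_p,r_d)=(Ax-b,\ A^Ty+s-c).
\]
Let $X=\operatorname{diag}(x)$, $S=\operatorname{diag}(s)$, and $D=X^{1/2}S^{-1/2}$. For a centering parameter $\sigma$, the search direction comes from the normal equations
\begin{equation}\label{eq:normal}
AD^2A^T\Delta y=p,\qquad p=Ax-\sigma\mu AS^{-1}\one-r_p-AD^2r_d.
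\end{equation}

For $m\ll n$, Chowdhury, London, Avron, and Drineas~\cite{CLAD} solve eqn.~\eqref{eq:normal} approximately by CG. A single random sketch serves both to precondition the system and to correct the remaining error. Their main theorem states that the method needs asymptotically no more iterations than are guaranteed with an exact solver. This paper gives a simpler proof of that theorem.

\subsection{Our contributions}

Fix constants $\gamma\in(0,1)$ and $\sigma\in(0,4/5)$. Write $\mu_k$ and $r^k$ for the duality measure and residual of the $k$-th iterate. The starting point is assumed to satisfy
\begin{equation}\label{eq:start}
(x^0,s^0)>0,\quad (x^0,s^0)\ge(x^*,s^*),\quad \min_i x_i^0s_i^0\ge(1-\gamma)\mu_0,\quad s^0\ge|A^Ty^0-c|.
\end{equation}
These are the hypotheses of~\cite{CLAD}. The first two appear in its introduction, and the last two in the lemmas of its Appendix~C, from which its Theorem~1 is derived. All four hold if $y^0=0$ and $x^0=s^0$ is a large multiple of $\one$.

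\begin{theorem}[Theorem 1 of~\cite{CLAD}, with explicit constants]\label{thm:main}
Let $0<\epsilon\le1$, assume eqn.~\eqref{eq:start}, and set
\[
\theta=\frac{\gamma(1-\gamma)\sigma}{(60n)^2},\qquad
K=\left\lceil\frac{\ln(1/\epsilon)}{(1-\frac54\sigma)\,\theta}\right\rceil .
\]
Run Algorithm~\ref{alg:ipm} with sketches of accuracy $\zeta=1/2$ and failure probability $\delta\le1/20$, and with $t\ge\log_4(2\sqrt n/\theta)$ CG steps per iteration. Then, with probability at least $1-2\delta\ge0.9$, it stops within $2K=O(n^2\log(1/\epsilon))$ iterations at a point with $\mu\le\epsilon\mu_0$ and $\|r\|_2\le\epsilon\|r^0\|_2$. In particular, $t=O(\log n)$ suffices.
\end{theorem}

This is the notion of convergence established in~\cite[Appendix~C.3]{CLAD}. For the absolute test $\mu\le\epsilon$, replace $\epsilon$ by $\min\{1,\epsilon/\mu_0\}$. The theorem covers the choice $\delta=O(n^{-2})$ of~\cite{CLAD}, as well as its explicit choice of $t$.\footnote{That choice has $2^t\ge36\sqrt6\,n^{3/2}/(\gamma\sigma\sqrt{1-\gamma})$, so $4^t\ge7776\,n^3/(\gamma(1-\gamma)\sigma)\ge2\sqrt n/\theta$.}

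Three observations shorten the proof. First, we write $p=ADg$ and state the guarantee of the solver in terms of $g$. The solver then bounds its own output as well as its error, both by multiples of $\|g\|_2$. One $\ell_1$ estimate and the triangle inequality therefore control the whole search direction, and no separate analysis of the perturbed Newton system is needed.

Second, we merge the solver error with the second-order term of the step. For steps of length at most $\theta$, the new vector of products $x_is_i$ is a convex combination of the old vector and a nearly constant one. Positivity, centrality, the residual condition, and the decrease of $\mu$ can all be read off from this. The same number $\theta$ serves as step length and solver tolerance.

Third, a bad sketch can waste an iteration but cannot undo progress. It is therefore enough that half of the sketches are good, and $\delta$ need not depend on $n$ or $\epsilon$.

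\subsection{Comparison with Related Work}

The proof in~\cite{CLAD} passes through eleven lemmas, five of which are quoted. One is a theorem on consecutive CG residuals~\cite{BMSS}. The other four are the step-size, direction, and complexity results of Monteiro and O'Neal~\cite{MO}, who introduced the correction vector. That proof also uses a stable-rank matrix product theorem~\cite{CNW} to bound the correction. It ends with a union bound over all iterations, which requires $\delta$ to shrink with $\epsilon$ as well as with $n$. We use none of these results. The journal version~\cite{CDLAD} adds the feasible case and again follows~\cite{MO} for the infeasible one. Dexter et al.~\cite{DCAD} analyze a different algorithm, a predictor-corrector method with a feasible start. We know of no other proof of Theorem~\ref{thm:main}.

Several of our ingredients are classical. Inequality~\eqref{eq:l1} and its proof by orthogonality come from the theory of exact infeasible IPMs~\cite{KMM,Zhang}; see~\cite[Chapter~6]{Wright}. The inequality also appears in~\cite{MO,CLAD}, and we reprove it. Expanding the products $x_is_i$ along the step is equally standard, as is describing the scaled Newton step by a projection (see, e.g.,~\cite{SG}). The factor $AD$ is already extracted from each term of $p$ in~\cite{CLAD}, but only to count CG steps. That the textbook energy-norm bound controls the CG residual up to a constant is remarked in~\cite{CDLAD}. Entrywise bounds on the complementarity error are used in~\cite{AG}, and counting successful iterations is a familiar device in randomized optimization~\cite{CS}. Our contribution is the shorter argument assembled from these ingredients.

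\section{Notation and Background}\label{sec:background}

From now on $\|\cdot\|$ is the Euclidean or spectral norm. We write $\one$ for the all-ones vector, $\dagger$ for the pseudoinverse, and $\preceq$ for the semidefinite order. Inequalities and absolute values of vectors are entrywise. For positive definite $H$, let $\|z\|_H=(z^THz)^{1/2}$. Arithmetic is exact. We quote two facts.

\paragraph{Sketching.}
The sketch $W\in\R^{n\times w}$ is a sparse embedding. Its rows are independent, and each has $q$ non-zero entries, equal to $\pm1/\sqrt q$, with random positions and signs. Cohen~\cite{Cohen} (see also~\cite[Section~2.1]{CNW}) proved that, for suitable $w=O(m\log(m/\delta))$ and $q=O(\log(m/\delta))$, every fixed $B\in\R^{m\times n}$ satisfies
\begin{equation}\label{eq:embed}
\tfrac34BB^T\preceq BWW^TB^T\preceq\tfrac54BB^T
\end{equation}
with probability at least $1-\delta$. This is accuracy $\zeta=1/2$ in the normalization of~\cite{CLAD}. We call $W$ \emph{good} for $B$ if eqn.~\eqref{eq:embed} holds and $\|W\|^2\le3n$. The second condition is automatic here, because $\|W\|^2\le\|W\|_F^2=n$.

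\paragraph{Conjugate Gradient.}
Let $H$ be positive definite, and apply CG to $Hz=Hz^*$ starting from zero. Its $t$-th iterate minimizes $\|z-z^*\|_H$ over $z\in\operatorname{span}\{Hz^*,\dots,H^tz^*\}$; see~\cite[Chapter~5]{NW}.

\section{Conjugate Gradient Solver}

Let $B=AD$, so that eqn.~\eqref{eq:normal} reads $BB^T\Delta y=p$.

\begin{algorithm}[H]
\caption{Sketch-preconditioned CG~\cite{CLAD}}\label{alg:cg}
\begin{algorithmic}
\State \textbf{Input:} $B$, $p$, sketch $W$, number of steps $t$;
\State 1. Let $Q=BWW^TB^T$, and obtain $Q^{-1/2}$ from the SVD of $BW$;
\State 2. With $H=Q^{-1/2}BB^TQ^{-1/2}$, take $t$ CG steps from zero on $Hz=Q^{-1/2}p$, reaching $z^t$;
\State \textbf{Output:} $\Delta y=Q^{-1/2}z^t$.
\end{algorithmic}
\end{algorithm}

\noindent The error of the solver will be corrected by means of the vector
\begin{equation}\label{eq:e}
e=W(BW)^\dagger(BB^T\Delta y-p).
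\end{equation}
Whenever $Q$ is invertible, $(BW)^\dagger=(BW)^TQ^{-1}$. Hence
\begin{equation}\label{eq:pinv}
Be=BB^T\Delta y-p,\qquad\text{and}\qquad\|(BW)^\dagger f\|=\|Q^{-1/2}f\|\quad\text{for all }f\in\R^m.
\end{equation}

\begin{lemma}\label{lem:cg}
If $W$ is good for $B$ and $p=Bg$, then $\|B^T\Delta y\|\le2\|g\|$ and $\|e\|\le2\sqrt n\,4^{-t}\|g\|$.
\end{lemma}

\begin{proof}
By eqn.~\eqref{eq:embed}, $Q$ is invertible and the eigenvalues of $H$ lie in $[\frac45,\frac43]$. Thus $\|I-\frac{15}{16}H\|\le\frac14$. Note that $\|z\|_H=\|B^TQ^{-1/2}z\|$. The exact solution $z^*$ has $\|z^*\|_H\le\|g\|$, because
\[
\|z^*\|_H^2=(z^*)^TQ^{-1/2}Bg\le\|z^*\|_H\|g\|.
\]
The vector $z^*-(I-\frac{15}{16}H)^tz^*$ lies in the space over which CG minimizes, so
\begin{equation}\label{eq:energy}
\|z^t-z^*\|_H\le4^{-t}\|g\|.
\end{equation}
Therefore $\|B^T\Delta y\|=\|z^t\|_H\le2\|g\|$. Finally, $Q^{-1/2}(BB^T\Delta y-p)=H(z^t-z^*)$, and eqn.~\eqref{eq:pinv} gives
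\[
\|e\|\le\|W\|\,\|H(z^t-z^*)\|\le\sqrt{3n}\,\sqrt{4/3}\;4^{-t}\|g\|.\qedhere
\]
\end{proof}

\section{The Infeasible IPM algorithm}

Let $\Lambda=(XS)^{1/2}$. The correction vector of~\cite{CLAD} is $v=\Lambda e$, and the search direction is completed by
\begin{equation}\label{eq:dir}
\Delta s=-r_d-A^T\Delta y,\qquad\Delta x=-x+\sigma\mu S^{-1}\one-D^2\Delta s-S^{-1}v.
\end{equation}
Write $(x(\alpha),y(\alpha),s(\alpha))=(x,y,s)+\alpha(\Delta x,\Delta y,\Delta s)$, with duality measure $\mu(\alpha)$ and residual $r(\alpha)$. The iterates are confined to the closed set
\[
\Nb=\big\{(x,y,s):\ x,s\ge0,\quad x_is_i\ge(1-\gamma)\mu\ \text{ for all }i,\quad\mu_0\|r\|\le\mu\|r^0\|\big\}.
\]
A point of $\Nb$ with $\mu>0$ has $x,s>0$, so $D$ is defined in every iteration below.

\begin{algorithm}[H]
\caption{Infeasible IPM~\cite{CLAD}}\label{alg:ipm}
\begin{algorithmic}
\State \textbf{Input:} $A,b,c$, parameters $\gamma,\sigma,\epsilon,\delta,t$, and the starting point $(x,y,s)=(x^0,y^0,s^0)$;
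\While{$\mu>\epsilon\mu_0$}
\State (a) Draw a fresh sketch $W$; if $Q$ is singular, end this iteration without moving;
\State (b) Obtain $\Delta y$ from Algorithm~\ref{alg:cg}, and $\Delta s,\Delta x$ from eqns.~\eqref{eq:e} and~\eqref{eq:dir};
\State (c) Find the largest $\tilde\alpha\in[0,1]$ with $(x(\alpha),y(\alpha),s(\alpha))\in\Nb$ for all $\alpha\in[0,\tilde\alpha]$;
\State (d) Move to $(x(\bar\alpha),y(\bar\alpha),s(\bar\alpha))$, where $\bar\alpha$ minimizes $\mu(\alpha)$ over $[0,\tilde\alpha]$;
\EndWhile
\end{algorithmic}
\end{algorithm}

\noindent We have fixed two conventions so that the method is defined for every sketch. Step (a) says what to do when $Q$ is singular. Step (c) tests the whole segment, where~\cite{CLAD} writes only its endpoint. Neither convention matters for a good sketch, as we check at the end of Section~\ref{sec:conv}. The cost per iteration is that of~\cite{CLAD}.

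\begin{lemma}\label{lem:inv}
Whatever sketches are drawn, $\mu$ never increases, and every iterate lies in $\Nb$ and satisfies $r=\eta r^0$ for some $\eta$ with $0\le\eta\le\mu/\mu_0\le1$.
\end{lemma}

\begin{proof}
The starting point lies in $\Nb$. Steps (c) and (d) preserve this, and do not increase $\mu$ because $\alpha=0$ is allowed. By eqn.~\eqref{eq:pinv}, $AS^{-1}v=Be=AD^2A^T\Delta y-p$. Substituting into eqn.~\eqref{eq:dir} gives
\[
A\Delta x=-Ax+\sigma\mu AS^{-1}\one+AD^2r_d+p=-r_p.
\]
Also $A^T\Delta y+\Delta s=-r_d$, so
\begin{equation}\label{eq:res}
r(\alpha)=(1-\alpha)r.
\end{equation}
By induction, $r=\eta r^0$ with $\eta\ge0$. If $r^0\ne0$, the definition of $\Nb$ gives $\eta\le\mu/\mu_0$. If $r^0=0$, take $\eta=0$.
\end{proof}

\section{Convergence analysis of Algorithm~\ref{alg:ipm}}\label{sec:conv}

\begin{lemma}\label{lem:step}
Under the hypotheses of Theorem~\ref{thm:main}, an iteration whose sketch is good for $B$ multiplies $\mu$ by at most $1-(1-\frac54\sigma)\theta$.
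\end{lemma}

\begin{proof}
\textbf{Bounding the right-hand side.}
Take $\eta$ from Lemma~\ref{lem:inv}. The point
\[
(\hat x,\hat y,\hat s)=\eta(x^0,y^0,s^0)+(1-\eta)(x^*,y^*,s^*)
\]
has the same residual as $(x,y,s)$. Hence $x-\hat x\in\ker A$ and $s-\hat s\in\operatorname{range}A^T$, so $(x-\hat x)^T(s-\hat s)=0$. From $(x^*)^Ts^*=0$ and $(x^*,s^*)\le(x^0,s^0)$ we get $\hat x^T\hat s\le(2\eta-\eta^2)n\mu_0\le2n\mu$. Therefore
\begin{equation}\label{eq:l1}
\eta(s^Tx^0+x^Ts^0)\le s^T\hat x+x^T\hat s=x^Ts+\hat x^T\hat s\le3n\mu.
\end{equation}
Define
\[
g_1=\Lambda^{-1}(Xs-\sigma\mu\one),\qquad g_2=\Lambda^{-1}\eta S(x^0-x^*),\qquad g_3=\Lambda^{-1}Xr_d.
\]
Since $B\Lambda^{-1}=AS^{-1}$ and $r_p=\eta A(x^0-x^*)$, we have $p=Bg$ with $g=g_1-g_2-g_3$. By eqn.~\eqref{eq:start}, $0\le x^0-x^*\le x^0$ and $|r_d|\le2\eta s^0$. Bounding each Euclidean norm by the $\ell_1$ norm and using eqn.~\eqref{eq:l1},
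\begin{equation}\label{eq:L}
\|g_1\|+\|g_2\|+\|g_3\|\le\frac{2n\mu+\eta s^Tx^0+2\eta x^Ts^0}{\sqrt{(1-\gamma)\mu}}\le8n\sqrt{\frac{\mu}{1-\gamma}}=:L.
\end{equation}

\medskip\noindent\textbf{Bounding the direction.}
Lemma~\ref{lem:cg} and the choice of $t$ give $\|B^T\Delta y\|\le2L$ and $\|e\|\le\theta L$. By eqn.~\eqref{eq:dir} and the triangle inequality,
\begin{equation}\label{eq:size}
\begin{aligned}
\|D\Delta s\|&=\|g_3+B^T\Delta y\|\le3L,\\
\|D^{-1}\Delta x\|&=\|g_3+B^T\Delta y-g_1-e\|\le4L.
\end{aligned}
\end{equation}
Thus $|\Delta x_i\Delta s_i|\le12L^2$ for every $i$. Moreover $|v_i|=\sqrt{x_is_i}\,|e_i|\le\theta L^2$, since $x_is_i\le n\mu\le L^2$.

\medskip\noindent\textbf{Taking the step.}
Let $0\le\alpha\le\theta$. Eqn.~\eqref{eq:dir} says that $s_i\Delta x_i+x_i\Delta s_i=\sigma\mu-x_is_i-v_i$, so
\begin{equation}\label{eq:convex}
x_i(\alpha)s_i(\alpha)=(1-\alpha)x_is_i+\alpha\tau_i,\qquad\text{where }\ \tau_i=\sigma\mu-v_i+\alpha\Delta x_i\Delta s_i.
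\end{equation}
The vector $\tau$ is positive and nearly constant:
\begin{equation}\label{eq:tau}
|\tau_i-\sigma\mu|\le13\,\theta L^2=\tfrac{832}{3600}\gamma\sigma\mu\le\tfrac\gamma4\,\sigma\mu.
\end{equation}
Since $1-\frac\gamma4\ge(1-\gamma)(1+\frac\gamma4)$, every entry of $\tau$ is at least $1-\gamma$ times the mean entry. The vector $(x_is_i)_i$ has the same property, and convex combinations preserve it. Hence $x_i(\alpha)s_i(\alpha)\ge(1-\gamma)\mu(\alpha)$. The products in eqn.~\eqref{eq:convex} are positive throughout $[0,\theta]$, so $x(\alpha),s(\alpha)>0$ by continuity. Averaging eqn.~\eqref{eq:convex} gives
\[
(1-\alpha)\mu\le\mu(\alpha)\le\big(1-\alpha+\tfrac54\sigma\alpha\big)\mu.
\]
The lower bound and eqn.~\eqref{eq:res} give $\mu_0\|r(\alpha)\|\le\mu(\alpha)\|r^0\|$. So the segment up to $\theta$ lies in $\Nb$, and $\tilde\alpha\ge\theta$. Then $\mu(\bar\alpha)\le\mu(\theta)$, and the upper bound finishes the proof.
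\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\epsilon=1$ the algorithm stops at once, so let $K\ge1$. Each sketch is independent of the current $B$, and is therefore bad with probability at most $\delta$. The expected number of bad sketches drawn in the first $2K$ iterations is at most $2K\delta$. By Markov's inequality, this number is less than $K$ with probability at least $1-2\delta$. In that event, either the algorithm stops earlier or at least $K$ of these sketches are good. In the latter case, Lemmas~\ref{lem:inv} and~\ref{lem:step} give
\[
\mu_{2K}\le\exp\!\big(-(1-\tfrac54\sigma)\theta K\big)\mu_0\le\epsilon\mu_0.
\]
The final iterate lies in $\Nb$, so it also satisfies $\|r\|\le\epsilon\|r^0\|$.
\end{proof}

\paragraph{The conventions in Algorithm~\ref{alg:ipm}.}
For a good sketch, $Q$ is invertible. Also, by eqns.~\eqref{eq:res} and~\eqref{eq:convex}, and eqn.~\eqref{eq:tau} at $\alpha=0$, each nonlinear condition defining $\Nb$ has the form $(1-\alpha)a_0+\alpha a_1+\alpha^2a_2\ge0$ with $a_0,a_1\ge0$. This holds on all of $[0,1]$ if $a_2\ge0$, and on an interval containing $0$ if $a_2<0$, by concavity. Testing the endpoint in step (c) is then the same as testing the segment. In the union-bound regime of~\cite{CLAD}, namely $\delta\le1/(10K)$, no bad sketch is drawn in the first $K$ iterations with probability at least $0.9$. There the conclusion holds without either convention.

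\section{Extensions}

The following variants need only small changes to the proof.

First, CG enters only through eqn.~\eqref{eq:energy}. Steepest descent satisfies the same bound, because exact line search does at least as well as the step length $15/16$. Richardson iteration satisfies it with $3^{-t}$, because $\|I-H\|\le1/3$, so for it $\log_3$ replaces $\log_4$. This covers the two other solvers treated in~\cite{CLAD}.

Second, the sketch enters only through the probability that it is good. Suppose we know only the guarantee quoted in~\cite{CLAD}: for each fixed $Z$, with probability at least $1-\delta$,
\[
\|ZWW^TZ^T-ZZ^T\|\le\tfrac18\big(\|Z\|^2+\|Z\|_F^2/m\big).
\]
Apply it to $Z=I_n$ and to a matrix whose rows are an orthonormal basis of the row space of $B$. Then $W$ is good with probability at least $1-2\delta$, and Theorem~\ref{thm:main} holds with $2\delta$ in place of $\delta$.

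Third, suppose the starting point is any strictly feasible point of $\Nb$. Then $g_2=g_3=0$ and $\|g_1\|\le2\sqrt{n\mu/(1-\gamma)}$, so eqn.~\eqref{eq:l1} is not needed. The proof of Lemma~\ref{lem:step} goes through with $L/\sqrt n$ and $n\theta$ in place of $L$ and $\theta$. This gives $O(n\log(1/\epsilon))$ iterations, the bound for feasible starts in~\cite{CDLAD}.

Fourth, the last condition in eqn.~\eqref{eq:start} affects only $t$. Without it, choose $\rho\ge1$ with $|r_d^0|\le2\rho s^0$, and take $\lceil\log_4\rho\rceil$ extra CG steps. Let $P$ be the orthogonal projector onto $\operatorname{range}B^T$. Now $\|g\|\le\rho L$, so $\|e\|\le\theta L$ and $\|B^T\Delta y-Pg\|=\|z^t-z^*\|_H\le\theta L$. Eqn.~\eqref{eq:L} holds with $g_3'=\eta D(s^0-s^*)$ in place of $g_3$. Since $g_3-g_3'\in\operatorname{range}B^T$, we have $g_3+Pg=g_3'+P(g_1-g_2-g_3')$. Hence $\|g_3+B^T\Delta y\|\le\|g_3'\|+2L$, and eqn.~\eqref{eq:size} and the rest of the proof are unchanged.

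\section{Conclusions}

The convergence theorem of~\cite{CLAD} follows from one bound on the solver, one estimate of the right-hand side, and one convex combination. Because the line search protects the iterates from bad sketches, a constant failure probability suffices. Sketches with $O(m\log(2m))$ columns are therefore enough for every $n$ and $\epsilon$.

\begin{thebibliography}{99}

\bibitem{AG}
G.~Al-Jeiroudi and J.~Gondzio.
Convergence analysis of the inexact infeasible interior-point method for linear optimization.
\emph{Journal of Optimization Theory and Applications}, 141:231--247, 2009.

\bibitem{BMSS}
R.~Bouyouli, G.~Meurant, L.~Smoch, and H.~Sadok.
New results on the convergence of the conjugate gradient method.
\emph{Numerical Linear Algebra with Applications}, 16(3):223--236, 2009.

\bibitem{CS}
C.~Cartis and K.~Scheinberg.
Global convergence rate analysis of unconstrained optimization methods based on probabilistic models.
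\emph{Mathematical Programming}, 169:337--375, 2018.

\bibitem{CDLAD}
A.~Chowdhury, G.~Dexter, P.~London, H.~Avron, and P.~Drineas.
Faster randomized interior point methods for tall/wide linear programs.
\emph{Journal of Machine Learning Research}, 23, 2022. arXiv:2209.08722.

\bibitem{CLAD}
A.~Chowdhury, P.~London, H.~Avron, and P.~Drineas.
Speeding up linear programming using randomized linear algebra.
arXiv:2003.08072, 2020.

\bibitem{Cohen}
M.~B. Cohen.
Nearly tight oblivious subspace embeddings by trace inequalities.
In \emph{Proceedings of the 27th Annual ACM-SIAM Symposium on Discrete Algorithms}, pages 278--287, 2016.

\bibitem{CNW}
M.~B. Cohen, J.~Nelson, and D.~P. Woodruff.
Optimal approximate matrix product in terms of stable rank.
In \emph{43rd International Colloquium on Automata, Languages, and Programming}, 2016. Full version: arXiv:1507.02268.

\bibitem{DCAD}
G.~Dexter, A.~Chowdhury, H.~Avron, and P.~Drineas.
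On the convergence of inexact predictor-corrector methods for linear programming.
In \emph{Proceedings of the 39th International Conference on Machine Learning}, 2022. arXiv:2202.01756.

\bibitem{KMM}
M.~Kojima, N.~Megiddo, and S.~Mizuno.
A primal-dual infeasible-interior-point algorithm for linear programming.
\emph{Mathematical Programming}, 61:263--280, 1993.

\bibitem{MO}
R.~D.~C. Monteiro and J.~W. O'Neal.
Convergence analysis of a long-step primal-dual infeasible interior-point LP algorithm based on iterative linear solvers.
Manuscript, Georgia Institute of Technology, 2003.

\bibitem{NW}
J.~Nocedal and S.~J. Wright.
\emph{Numerical Optimization}. Springer, second edition, 2006.

\bibitem{SG}
L.~Schork and J.~Gondzio.
An inexact potential reduction method for linear programming.
arXiv:1608.00020, 2016.

\bibitem{Wright}
S.~J. Wright.
\emph{Primal-Dual Interior-Point Methods}. SIAM, 1997.

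\bibitem{Zhang}
Y.~Zhang.
On the convergence of a class of infeasible interior-point methods for the horizontal linear complementarity problem.
\emph{SIAM Journal on Optimization}, 4(1):208--227, 1994.

\end{thebibliography}

\end{document}
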